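# Reaching the globally optimal shadow variance with two layers of local dual frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** Data from random single-qubit measurements can be post-processed with many different dual frames. One of them minimizes the variance of every observable, but it depends on the full state and has exponential size. Locally-optimal ($k$-LO) duals replace it by a product over groups of $k$ qubits, with no guarantee on the loss. We show that a second, staggered layer of local duals removes this loss for a large class of one-dimensional states. With groups of $O(\log(n/\varepsilon))$ qubits, the resulting *brickwork duals* are within a factor $1+\varepsilon$ of the globally optimal variance, simultaneously for all observables on $n$ qubits. They are exactly unbiased, are learned from polynomially many shots, and are evaluated in polynomial time on Pauli strings of any weight. The guarantee covers thermal states of finite-range chains at every positive temperature, as well as noisy injective matrix product states. On one such state, $k$-LO duals miss the optimum by a factor $e^{\Omega(n/k)}$ for every choice of groups.

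## I. Introduction

The number of shots needed to estimate an observable is set by the variance of the estimator. Classical shadows [1] estimate many observables from one set of random single-qubit measurements. These measurements are overcomplete, so the same data admit many unbiased estimators, each given by a dual frame. For every state, one dual frame has the smallest variance for all observables at once [2–4]. Computing it directly requires the whole outcome distribution and the inverse of a $4^n\times4^n$ matrix.

Several tractable substitutes exist. References [5–7] optimize duals with a product structure, and Ref. [8] optimizes a tensor-network estimator for each observable. Building on Ref. [7], Korhonen, Mangini, Malmi, Vappula and Cavalcanti [9] introduced $k$-LO duals. They split the qubits into groups of size at most $k$ and multiply the optimal duals of the reduced states. This works well in their simulations, and it has since been combined with other single-qubit measurements [10]. They also point out that the method is heuristic and can do worse than standard shadows. To our knowledge, no polynomial-cost construction has been proved to approach the optimal dual frame on a general class of states that do not factorize over small groups.

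We give such a construction. A product dual ignores the correlations across each cut between groups. We show that the correction needed at a cut is exponentially localized around it, whatever the observable. All cuts can then be repaired in parallel by one more layer of local maps. Our results are as follows.

1. If the outcome distribution has a finite Markov length, brickwork duals are $(1+\varepsilon)$-optimal for every observable, at cost polynomial in $n/\varepsilon$ (Theorem 1 and Corollary 1).
2. This condition holds for finite-range thermal chains at any positive temperature. It also holds for injective matrix product states and shallow circuits under any nonzero depolarizing noise (Theorem 2).
3. On a thermal cluster state, $k$-LO duals need $k=\Omega(n)$ for the same guarantee, so the improvement in cost is exponential (Theorem 3).
4. Without an assumption on the state, no procedure can learn near-optimal duals from polynomially many shots (Proposition 2).

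Section II fixes the notation. Sections III and IV describe the construction, Sec. V states the guarantees, and Sec. VI discusses their limits. The longer proofs are in the appendices. The work is analytical and contains no simulations.

## II. Estimating observables from overcomplete measurements

Each qubit of a chain is measured with a fixed informationally complete POVM with $d$ rank-one effects $\nu_m|m\rangle\langle m|$. Random Pauli measurements have $d=6$ and $\nu_m=1/3$. The measurements of Ref. [10] are also of this form.

For a set $A$ of qubits, $m_A$ denotes their outcomes and $\Pi_{m_A}$ the product effect. The outcome distribution is $p_A(m_A)=\mathrm{Tr}[\rho\,\Pi_{m_A}]$. We omit $A$ when it is the whole chain.

### A. Dual frames

Let $\mathcal F_A$ be the space of real functions of $m_A$, and define

$$T_Af=\sum_{m_A}f(m_A)\,\Pi_{m_A}. \tag{1}$$

The function $f$ is an unbiased estimator of $O$ for all states exactly when $Tf=O$. A dual frame $\{D_m\}$ is therefore the same as a linear map $\mathcal D$ with $T\mathcal D=\mathrm{id}$, through $(\mathcal DO)(m)=\mathrm{Tr}[D_mO]$.

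For a positive weight $q$, write $\langle f,g\rangle_q=\sum_mq(m)f(m)g(m)$. The single-shot variance is

$$V(O;\mathcal D)=\|\mathcal DO\|_p^2-\langle O\rangle^2. \tag{2}$$

### B. Optimal and locally-optimal duals

Let $\mathcal D[q]O$ be the solution of $Tf=O$ with the smallest norm $\|f\|_q$. It is the unique solution that is $q$-orthogonal to $\ker T$. The corresponding operators are [2–4]

$$D_m[q]=\frac{F_q^{-1}(\Pi_m)}{q(m)},\qquad F_q(X)=\sum_m\frac{\mathrm{Tr}[\Pi_mX]}{q(m)}\,\Pi_m. \tag{3}$$

We use three elementary properties.

- **(P1)** $\mathcal D[q]T$ is the $q$-orthogonal projection onto $(\ker T)^\perp$.
- **(P2)** $\mathcal D[q\otimes q']=\mathcal D[q]\otimes\mathcal D[q']$, and rescaling $q$ has no effect.
- **(P3)** If $q(m)=\mathrm{Tr}[\sigma\Pi_m]$ for a Hermitian $\sigma$, then $\mathcal D[q]\mathbb I=1$. Indeed, $\langle1,g\rangle_q=\mathrm{Tr}[\sigma\,Tg]=0$ for $g\in\ker T$.

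Put $\mathcal D_A=\mathcal D[p_A]$. The globally optimal dual is $\mathcal D[p]$, and its variance $V_{\rm opt}(O)$ is the minimum of (2) over all dual frames. The $k$-LO dual of a partition is $\bigotimes_G\mathcal D_G$.

For full-rank $\rho$, the value $V_{\rm opt}/S$ is also the Cramér–Rao bound for $S$ shots [3]. It therefore limits nonlinear unbiased post-processing as well.

## III. Brickwork dual frames

Take $k=4r$ with $r$ a positive integer. The protocol has five steps.

1. **Measurement.** Collect $S$ shots and reserve $S_0$ of them for training.
2. **Groups and windows.** Cut the chain into consecutive groups $G_1,\dots,G_J$ of $k$ qubits, where the last may be shorter. The *window* $U_j$ contains the $2r$ qubits on each side of the cut between $G_j$ and $G_{j+1}$. Its *core* $W_j$ contains the $r$ qubits on each side, and the rest is its *margin*. Windows are truncated at the end of the chain and are pairwise disjoint.
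3. **Local tomography.** Estimate the reduced state of each group and each window from the training shots.
4. **First layer.** Form the $k$-LO dual of the groups.
5. **Second layer.** In each window, condition on the outcomes seen in the margin. Re-express the estimator on the core using the optimal dual of the conditional state.

The estimate is the mean of the resulting coefficients over the other $S-S_0$ shots.

The conditioning in step 5 is what keeps the repair local. An unconditioned dual on the core would ignore the correlations across the two edges of the core, replacing one bad cut by two.

### Comparison with other approaches

| Method | Unbiased | One frame for all observables | Polynomial cost | Proved near-optimal on correlated chains |
|---|---|---|---|---|
| Standard shadows [1] | yes | yes | yes | no |
| Optimal duals [2–4] | yes | yes | no | yes |
| Tensor-network estimator [8] | up to a penalty term | no | at fixed bond dimension | no |
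| $k$-LO duals [9,10] | with separate training data | yes | for $k=O(\log n)$ | no (Theorem 3) |
| Brickwork duals | with separate training data | yes | yes | yes (Theorems 1 and 2) |

Other recent optimality results address different problems. Reference [11] optimizes the worst case over states for a fixed observable. Reference [12] determines high-precision sample complexities when the measurement can be chosen.

Several of our tools have precedents. Two staggered layers are used to glue unitary designs [13], and local patching is used to prepare thermal states [14]. Exponential localization of a projection onto a kernel is the principle behind localized orthogonal decomposition in numerical analysis [15]. Our decay estimate is a version of Widman's hole-filling argument [16]. The additional difficulty here is that the space is a tensor product of exponential dimension, and the error must be small relative to the optimal variance of each observable.

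## IV. Methods

### A. Local weights

For each group or window $A$, let $\hat\rho_A$ be the average of the standard shadows of the training shots on $A$. Put $\hat p_A(m_A)=\mathrm{Tr}[\hat\rho_A\Pi_{m_A}]$. If some entry is not positive, replace $\hat\rho_A$ by the maximally mixed state. Other tomographic estimates, such as those of Ref. [9], may be used instead. Write $\hat{\mathcal D}_G=\mathcal D[\hat p_G]$.

### B. The second layer

Fix all outcomes outside $W_j$. Let $\hat q_j$ be $\hat p_{U_j}$ regarded as a function of $m_{W_j}$ alone. Define $\hat{\mathcal R}_j$ to act on the dependence of a function on $m_{W_j}$ as $\mathcal D[\hat q_j]\,T_{W_j}$. Since $\hat q_j$ depends only on the margin outcomes, maps of different windows commute.

The brickwork dual is

$$\mathcal B=\hat{\mathcal R}_1\cdots\hat{\mathcal R}_{J-1}\,\big(\hat{\mathcal D}_{G_1}\otimes\cdots\otimes\hat{\mathcal D}_{G_J}\big). \tag{4}$$

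Equivalently, the shadow assigned to outcome $m$ is

$$B_m=\sum_{m'}\;\prod_{j=1}^{J-1}\mathrm{Tr}\!\left[D_{m_{W_j}}[\hat q_j]\,\Pi_{m'_{W_j}}\right]\;\bigotimes_{j=1}^JD_{m'_{G_j}}[\hat p_{G_j}], \tag{5}$$

where $m'$ runs over the strings that agree with $m$ outside the cores.

### C. Validity and cost

**Proposition 1.** *For every training set, $\mathcal B$ is a dual frame and $\mathcal B\mathbb I=1$. Hence the estimate is exactly unbiased for every state and observable. Building $\mathcal B$ takes $S_0\,n\,2^{O(k)}$ arithmetic operations. Evaluating it on one shot and one Pauli string of any weight takes $n\,2^{O(k)}$.*

*Proof.* The identity $T_W\mathcal D[\hat q]T_W=T_W$ gives $T\hat{\mathcal R}_j=T$, so $T\mathcal B=\mathrm{id}$. The evaluation shots are independent of the training shots, which gives unbiasedness.

Each $\hat q_j$ is the Born weight of a Hermitian operator on the core, namely $\hat\rho_{U_j}$ contracted with the observed margin effect. Thus (P3) applies to both layers.

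Equation (3) is needed only for sets of at most $k$ qubits, and for at most $d^k$ margin outcomes per window. For a product observable, each group factor in (5) involves at most two neighboring cores. The sum is then a product of $O(J)$ matrices of dimension at most $d^{k/2}$. ∎

The same contraction handles an observable given as a matrix product operator, with an overhead polynomial in its bond dimension.

## V. Results

### A. Global optimality for all observables

**Definition.** A state is *$(K,\xi)$-mixing* if $p>0$, every single-qubit outcome has probability at least $e^{-K}$, and

$$\left|\ln\frac{p_{ABC}\;p_B}{p_{AB}\;p_{BC}}\right|\le Ke^{-|B|/\xi} \tag{6}$$

for all outcomes and all consecutive intervals $A,B,C$. Empty intervals are allowed, with $p_\varnothing=1$.

This is a pointwise form of finite Markov length, and it concerns only the classical outcome distribution. The constants $K$ and $\xi$ need not be small. It is enough to check (6) when $ABC$ is the whole chain, because the other cases follow by summing over the outer outcomes.

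**Theorem 1.** *For all $K,\xi$ there are constants $c\ge1$ and $\ell>0$ with the following property. Let $\rho$ be $(K,\xi)$-mixing, and suppose $|\ln(\hat p_A/p_A)|\le\delta$ on every group and window. If $\Delta:=c\,n\,(e^{-k/\ell}+\delta)\le1$, then every Hermitian operator $O$ on the $n$ qubits satisfies*

$$V_{\rm opt}(O)\le V(O;\mathcal B)\le(1+\Delta^2)\,V_{\rm opt}(O). \tag{7}$$

The proof is in Appendix A. The bound is purely multiplicative and makes no assumption on the locality or norm of $O$.

**Corollary 1.** *Fix $K$, $\xi$ and the POVM, and let $0<\varepsilon,\alpha<1/2$. One can choose $k=O(\log(n/\varepsilon))$ and $S_0=(n/\varepsilon)^{O(1)}\log(1/\alpha)$ so that, with probability at least $1-\alpha$ over the training shots,*

$$V(O;\mathcal B)\le(1+\varepsilon)\,V_{\rm opt}(O)\qquad\text{for all }O.$$

*All costs in Proposition 1 are then polynomial in $n/\varepsilon$ and $\log(1/\alpha)$.*

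*Proof.* Take $\delta=\sqrt\varepsilon/(2cn)$, and let $k$ be the smallest multiple of four with $e^{-k/\ell}\le\delta$. Then $\Delta^2\le\varepsilon$.

Using (6) with $B$ empty, one site at a time, gives $p_A\ge e^{-2K|A|}$ for every interval $A$. It therefore suffices to estimate at most $2nd^k$ probabilities to additive error $\delta e^{-2Kk}/2$. Each estimate is an unbiased average of independent terms bounded by $2^{O(k)}$. Hoeffding's inequality and a union bound give $S_0=2^{O(k)}\delta^{-2}\log(n/\alpha)$. ∎

The training cost does not depend on the observable or on the desired precision. For a successful training set and $S\ge S_0/\varepsilon$, the variance of the final estimate is at most $(1+O(\varepsilon))V_{\rm opt}/S$, with the training shots counted in $S$.

### B. Thermal states and noisy matrix product states

Write a matrix product state $\sigma$, pure or mixed, as

$$\mathrm{Tr}[\sigma\,O_1\otimes\cdots\otimes O_n]=\phi\big(\mathcal E_1(O_1\otimes\mathcal E_2(O_2\otimes\cdots\mathcal E_n(O_n\otimes Y_0)))\big). \tag{8}$$

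Here the $\mathcal E_i$ are completely positive, $\phi$ is a positive functional, and $Y_0\ge0$.

Call $\sigma$ *$(h,\kappa_0)$-primitive* if every product $\mathbb E$ of $h$ consecutive transfer maps $Y\mapsto\mathcal E_i(\mathbb I\otimes Y)$ has this property: for each $Y\ge0$ there is $y\ge0$ with $y\mathbb I\le\mathbb EY\le\kappa_0y\mathbb I$. Two standard families qualify.

- **Translation-invariant injective states.** A power of the transfer map sends nonzero positive matrices to positive definite ones, and compactness gives $\kappa_0$.
- **Constant-depth nearest-neighbor circuits on pure product inputs.** Correlations vanish beyond a fixed distance. In the Schmidt canonical form, this gives $\kappa_0=1$.

**Theorem 2.** *The following states are $(K,\xi)$-mixing, with $K$ and $\xi$ independent of $n$.*

*(a) The thermal state $e^{-\beta H}/\mathrm{Tr}\,e^{-\beta H}$, for any fixed $\beta<\infty$ and any chain Hamiltonian with finite range and bounded interactions. The terms need not commute or be translation invariant.*

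*(b) Any $(h,\kappa_0)$-primitive state after single-qubit depolarizing noise of fixed strength $\lambda\in(0,1]$ on every qubit.*

The proof is in Appendix B. In case (b), the noise may be readout noise. If $\lambda<1$ is known, noiseless expectation values are obtained by applying the inverse noise map to $O$, and Theorem 1 covers that observable too.

Related Markov properties of measured or noisy states are studied in Refs. [17–19]. Decay of the quantum conditional mutual information [20] concerns a different quantity, because there the conditioning region is not measured. We therefore prove (6) directly, combining Araki's locality estimates [21,22] with a Doeblin-type coupling.

### C. Separation from product duals

Consider random Pauli measurements on the thermal cluster state

$$\rho=2^{-n}\prod_{i=2}^{n-1}(\mathbb I+\tau\Sigma_i),\qquad\Sigma_i=Z_{i-1}X_iZ_{i+1},\qquad\tau=\tanh\beta\in(0,1). \tag{9}$$

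This state is covered by Theorem 2(a).

**Theorem 3.** *Take any partition into groups of at most $k<n/2$ qubits, contiguous or not. Put $\mu=n/k-2$ and $c_\tau=2\tau^2/27$.*

*(a) For the $k$-LO dual built from the exact reduced states, some Pauli string has $V/V_{\rm opt}\ge e^{c_\tau\mu/5}$.*

*(b) For the same dual, the magnetization $M=\sum_{i=2}^{n-1}X_i$ has $V/V_{\rm opt}\ge1+c_\tau\mu/n$.*

*(c) For every tensor product of dual frames on the groups, some Pauli string has $V/V_{\rm opt}\ge e^{c_\tau\mu/(8k+1)}$.*

The proof is in Appendix C. By (a), $k$-LO duals need $k=\Omega(n)$ to stay within a constant factor of the optimum for all observables. By (b), they need $k=\Omega(\min\{n,1/\varepsilon\})$ to be $(1+\varepsilon)$-optimal even for a sum of single-qubit terms. Part (c) shows that optimizing the individual factors cannot close the gap at logarithmic $k$.

Both constructions cost $2^{O(k)}$ per group, and brickwork duals need only $k=O(\log(n/\varepsilon))$.

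### D. An assumption on the state is necessary

**Proposition 2.** *Consider random Pauli measurements on $n=t^2+1$ qubits, and let $Z_0$ act on the first qubit. There is a family of separable states with $V_{\rm opt}(Z_0)\le1+2t(2/3)^t$ and the following property. For any procedure that selects a dual frame from $S_0$ shots, some state in the family has expected variance at least $3-(3S_0+1)2^{-t}$ for $Z_0$.*

The proof is in Appendix D. On general states, approaching the optimum thus takes $2^{\Omega(\sqrt n)}$ training shots, even for a single-qubit observable.

## VI. Final remarks

For mixing chains, the optimal dual frame can be learned and used at polynomial cost, up to a factor $1+\varepsilon$ in variance. No other dual frame for the same measurement can then improve on brickwork duals by more than that factor, for any observable.

The result has three limits. First, it is asymptotic. Our bound on $\ell$ grows exponentially with $K$, so the polynomial in Corollary 1 can have high degree, and the proof does not identify useful values of $k$ for present experiments. Second, it needs a known one-dimensional ordering. Third, we have not shown that molecular ground states are mixing, so we claim no improvement on the numerical benchmarks of Refs. [9,10].

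Outside the mixing class, brickwork duals remain unbiased but might have a larger variance than their first layer. A further batch of shots can be used to choose among standard, $k$-LO and brickwork coefficients by their sample variances. This preserves unbiasedness, and by the law of large numbers it selects a best candidate with probability tending to one.

Higher dimensions remain open. There a cut is an extended surface, and the constant $K$ grows with its area.

## Appendix A: Proof of Theorem 1

In this appendix, $\lesssim$ hides constants that depend only on $K$ and $\xi$, and $\delta\le1$.

### 1. Projections and relative norms

Fix an interval $\Lambda$. Let $\|\cdot\|$ denote the norm $\|\cdot\|_{p_\Lambda}$ and the operator norm it induces. For $W\subseteq\Lambda$ put

$$N_W=\ker T_W\otimes\mathcal F_{\Lambda\setminus W}.$$

Let $Q_W$ be the orthogonal projection onto $N_W$, and let $P_W=1-Q_W$. A superscript $q$ marks projections that are orthogonal for another weight $q$.

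We have $N_\Lambda=N_W+N_{\Lambda\setminus W}$. Also, $N_W$ is invariant under linear maps acting only on outcomes outside $W$, including multiplication by functions of those outcomes.

Define $|O|_\Lambda=\|\mathcal D_\Lambda O\|$. For a linear map $E$ from observables on $\Lambda$ to $\mathcal F_\Lambda$, define

$$[\![E]\!]=\sup_{O\ne0}\frac{\|EO\|}{|O|_\Lambda}.$$

**Lemma 1.** *If $|\ln(q/p_\Lambda)|\le\eta$, then $\|P_W^q\|,\|Q_W^q\|\le e^\eta$ and $\|P_W^q-P_W\|\le\eta e^{2\eta}$.*

*Proof.* The two norms on functions agree within a factor $e^{\eta/2}$, which gives the first claim.

For the second, let $v=(P_W^q-P_W)f$, which lies in $N_W$. It is $p_\Lambda$-orthogonal to $P_Wf$ and $q$-orthogonal to $P_W^qf$. Hence

$$\|v\|^2=\langle v,P_W^qf\rangle_{p_\Lambda}-\langle v,P_W^qf\rangle_q\le(e^\eta-1)\,\|v\|\,e^\eta\|f\|.$$

Finally, $e^\eta-1\le\eta e^\eta$. ∎

For a group $G$, property (P1) gives $\hat{\mathcal D}_G=P_G^{\hat p_G}\mathcal D_G$. Since $\mathcal D_G=P_G\mathcal D_G$, Lemma 1 yields

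$$[\![\hat{\mathcal D}_G-\mathcal D_G]\!]\lesssim\delta. \tag{A1}$$

**Lemma 2.** *Let $\Lambda=LL'$ be a union of two adjacent intervals, and let $E,E'$ be maps for $L,L'$. Then $[\![E\otimes E']\!]\le e^K[\![E]\!]\,[\![E']\!]$.*

*Proof.* By (6) with $B$ empty, the norms for $p_\Lambda$ and $p_L\otimes p_{L'}$ agree within a factor $e^{K/2}$. So do the minimal norms of solutions of $Tf=O$.

By (P2), the minimal norm for the product weight is the Hilbert-space tensor product of $|\cdot|_L$ and $|\cdot|_{L'}$. Operator norms multiply under such products. ∎

### 2. Repairing one cut

Let $\Lambda=LL'$, and let $W(s)$ be the sites of $\Lambda$ among the $s$ nearest to the cut on each side. Let $\hat{\mathcal R}$ be the second-layer map with core $W(r)$ and window $U=W(2r)$.

**Lemma 3.** *There is $\ell_0$, depending only on $K$ and $\xi$, such that $\|\hat{\mathcal R}\|\lesssim1$ and*

$$[\![\hat{\mathcal R}\,(\mathcal D_L\otimes\mathcal D_{L'})-\mathcal D_\Lambda]\!]\lesssim e^{-r/\ell_0}+\delta.$$

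*Proof.* Put $f=(\mathcal D_L\otimes\mathcal D_{L'})O$ and normalize $\|f\|=1$. Lemma 2 gives $1\le e^K|O|_\Lambda$, so it suffices to bound $\|\hat{\mathcal R}f-\mathcal D_\Lambda O\|$. Write $P_s=P_{W(s)}$, $Q_s=Q_{W(s)}$ and $\bar Q_s=Q_{\Lambda\setminus W(s)}$.

*Step 1: comparison weights.* For $0\le s\le s'$, write $\Lambda=A\,B\,W(s)\,B'A'$ as consecutive intervals, with $B\,W(s)\,B'=W(s')$. Define

$$q_{s,s'}=\frac{p_{AB}}{p_B}\;p_{W(s')}\;\frac{p_{B'A'}}{p_{B'}}.$$

Apply (6) to the triples $(A,\,B,\,W(s)B'A')$ and $(BW(s),\,B',\,A')$. This gives

$$|\ln(q_{s,s'}/p_\Lambda)|\le2Ke^{-(s'-s)/\xi}. \tag{A2}$$

If $B$ or $B'$ has fewer than $s'-s$ sites, the adjacent outer interval is empty and that comparison is exact.

*Step 2: three estimates.* Take $q=q_{s,s'}$. For fixed $m_{BB'}$, this weight is a product of a weight on $W(s)$ and a weight on $AA'$. Thus $P_s^q$ and $\bar Q^q_{s'}$ act on different tensor factors and commute. Lemma 1 gives

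$$\|[\bar Q_{s'},P_s]\|\le c_1e^{-(s'-s)/\xi}, \tag{A3}$$

where $c_1$ depends only on $K$.

Next take $q=q_{0,s'}$, which equals $p_L\otimes p_{L'}$ times a function of $m_{W(s')}$. By (P2), $f$ is orthogonal to $N_\Lambda$ for the weight $p_L\otimes p_{L'}$. The subspace $N_{AA'}$ is invariant under multiplication by that function, so $\bar Q_{s'}^qf=0$. Increasing $c_1$ if necessary, Lemma 1 gives

$$\|\bar Q_{s'}f\|\le c_1e^{-s'/\xi}. \tag{A4}$$

Finally take $q=q_{s,s}=p_A\otimes p_{W(s)}\otimes p_{A'}$, and let $u\in N_\Lambda$. Here $P_s^q$ acts only on the outcomes in $W(s)$. It annihilates $N_{W(s)}$ and preserves $N_{AA'}$.

So $u=Q_s^qu+P_s^qu$ splits $u$ into an element of $N_{W(s)}$ and an element of $N_{AA'}$. Each has norm at most $a\|u\|$, where $a=e^{2K}$. Taking the inner product of this decomposition with $u$ gives

$$\|u\|\le a\big(\|Q_su\|+\|\bar Q_su\|\big)\qquad\text{for all }u\in N_\Lambda. \tag{A5}$$

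*Step 3: exponential decay.* Choose an integer $w$ such that $\theta=e^{-w/\xi}$ satisfies $\theta\le1/8$ and $ac_1\theta\le1/4$. Define

$$u_j=P_{jw}f-\mathcal D_\Lambda O,\qquad t_j=\|u_j\|.$$

Since $\mathcal D_\Lambda O=P_\Lambda f$ and the spaces $N_{W(s)}$ are nested, we have $u_j\in N_\Lambda$ and $u_{j+1}=P_{(j+1)w}u_j$. In particular $1\ge t_0\ge t_1\ge\cdots$, and

$$\|Q_{(j+1)w}u_j\|^2=t_j^2-t_{j+1}^2.$$

Fix $j$ and let $\bar Q=\bar Q_{(j+1)w}$. For $1\le i\le j$, Eq. (A3) gives

$$\|\bar Qu_i\|\le\|\bar Qu_{i-1}\|+c_1\theta^{j+1-i}\,t_{i-1}.$$

Also $\bar Qu_0=\bar Qf$, which is bounded by (A4). Summing these bounds and applying (A5) to $u_j$ with $s=(j+1)w$, we get

$$t_j\le a\sqrt{t_j^2-t_{j+1}^2}+ac_1\Big(\theta^{j+1}+\sum_{i=1}^j\theta^{j+1-i}t_{i-1}\Big). \tag{A6}$$

We claim that $t_j\le\gamma^j$, where $\gamma=\sqrt{1-1/(4a^2)}\ge\sqrt3/2$. Suppose this holds up to $j$. If $t_j\le\gamma^{j+1}$, monotonicity gives the claim for $j+1$. Otherwise, the bracket in (A6) is at most

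$$\sum_{s\ge1}\theta^s\gamma^{j-s}=\frac{\theta\gamma^j}{\gamma-\theta}\le2\theta\gamma^{j+1}\le2\theta t_j.$$

The last term of (A6) is then at most $t_j/2$. Rearranging gives $t_{j+1}\le\gamma t_j$, which proves the claim. Consequently,

$$\|P_rf-\mathcal D_\Lambda O\|\le\gamma^{\lfloor r/w\rfloor}. \tag{A7}$$

*Step 4: the local map.* Let $\hat q=q_{r,2r}\,\hat p_U/p_U$. With all outcomes outside the core fixed, $\hat q$ is proportional to $\hat p_U$. By (P1) and (P2), $\hat{\mathcal R}=P_r^{\hat q}$.

Equation (A2) and Lemma 1 give $\|\hat{\mathcal R}\|\lesssim1$ and $\|\hat{\mathcal R}-P_r\|\lesssim e^{-r/\xi}+\delta$. Combining this with (A7) proves the lemma. ∎

### 3. Repairing all cuts

Put $\epsilon_0=e^{-r/\ell_0}+\delta$ and $\Lambda_j=G_1\cdots G_j$. Let $\mathcal B_j$ be the brickwork dual of the subchain $G_j\cdots G_J$. Then

$$\mathcal B_1=\mathcal B,\qquad\mathcal B_j=\hat{\mathcal R}_j(\hat{\mathcal D}_{G_j}\otimes\mathcal B_{j+1}),\qquad\mathcal B_J=\hat{\mathcal D}_{G_J}.$$

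Define the single-step errors

$$E_1=\hat{\mathcal D}_{G_1}-\mathcal D_{G_1},\qquad E_j=\hat{\mathcal R}_{j-1}(\mathcal D_{\Lambda_{j-1}}\otimes\hat{\mathcal D}_{G_j})-\mathcal D_{\Lambda_j}\quad(j\ge2).$$

Equation (A1) and Lemmas 2 and 3 give $[\![E_j]\!]\lesssim\epsilon_0$.

Now interpolate between $\mathcal B$ and the optimal dual by setting

$$\mathcal H_0=\mathcal B,\qquad\mathcal H_j=\hat{\mathcal R}_j(\mathcal D_{\Lambda_j}\otimes\mathcal B_{j+1})\quad(1\le j<J),\qquad\mathcal H_J=\mathcal D[p].$$

The second-layer maps commute, so $\mathcal H_{j-1}-\mathcal H_j=\hat{\mathcal R}_j(E_j\otimes\mathcal B_{j+1})$ for $1\le j<J$. The last difference is $\mathcal H_{J-1}-\mathcal H_J=E_J$. Summing and using Lemmas 2 and 3,

$$[\![\mathcal B-\mathcal D[p]]\!]\le c_2\,n\,\epsilon_0\,\max\{1,[\![\mathcal B_2]\!],\dots,[\![\mathcal B_J]\!]\}, \tag{A8}$$

where $c_2\ge1$ depends only on $K$ and $\xi$.

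Each subchain $G_j\cdots G_J$ satisfies (6), so the analogue of (A8) holds for it with the same $c_2$. Suppose $\Delta=2c_2n\epsilon_0\le1$. Downward induction on $j$ then gives $[\![\mathcal B_j]\!]\le2$ for all $j$, and hence $[\![\mathcal B-\mathcal D[p]]\!]\le\Delta$.

To finish, let $O'=O-\langle O\rangle\mathbb I$. Both frames send $\mathbb I$ to $1$, so the two variances are $\|\mathcal BO'\|^2$ and $\|\mathcal D[p]O'\|^2$. The difference $(\mathcal B-\mathcal D[p])O'$ lies in $\ker T$ and is therefore orthogonal to $\mathcal D[p]O'$. Thus

$$V(O;\mathcal B)=V_{\rm opt}(O)+\|(\mathcal B-\mathcal D[p])O'\|^2\le(1+\Delta^2)V_{\rm opt}(O).$$

This proves Theorem 1 with $c=2c_2$ and $\ell=4\ell_0$. ∎

## Appendix B: Proof of Theorem 2

### 1. A coupling criterion

**Lemma 4.** *Let $\mathcal L_1,\dots,\mathcal L_t$ be positive linear maps between matrix algebras, and let $\kappa>1$. Let $\mathcal C_0,\dots,\mathcal C_t$ be sets of positive semidefinite matrices, each containing the nonnegative multiples of $\mathbb I$. Suppose that for each $Y\in\mathcal C_{j-1}$ there is $y\ge0$ with*

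$$\mathcal L_jY-y\mathbb I\in\mathcal C_j,\qquad\mathcal L_jY\le\kappa y\mathbb I. \tag{B1}$$

*Put $\mathcal M=\mathcal L_t\cdots\mathcal L_1$. Then for positive functionals $\phi,\phi'$ and $Y,Y'\in\mathcal C_0$,*

$$\phi(\mathcal MY')\,\phi'(\mathcal MY)\ge\big[1-(1-\kappa^{-2})^t\big]\,\phi(\mathcal MY)\,\phi'(\mathcal MY').$$

*Proof.* We use induction on $t$. The case $t=0$ is positivity.

Let $\Phi=\phi\circ\mathcal L_t\cdots\mathcal L_2$, and define $\Phi'$ likewise. Consider the bilinear form

$$\Omega(Z,Z')=\Phi(Z)\Phi'(Z')-\Phi(Z')\Phi'(Z).$$

By induction, $\Omega(Z,Z')\le(1-\kappa^{-2})^{t-1}\Phi(Z)\Phi'(Z')$ for $Z,Z'\in\mathcal C_1$.

Write $\mathcal L_1Y=y\mathbb I+Z$ and $\mathcal L_1Y'=y'\mathbb I+Z'$, and expand $\Omega(\mathcal L_1Y,\mathcal L_1Y')$ into four terms. The term $\Omega(y\mathbb I,y'\mathbb I)$ vanishes. The other three sum to at most

$$(1-\kappa^{-2})^{t-1}\big[\Phi(\mathcal L_1Y)\Phi'(\mathcal L_1Y')-yy'\,\Phi(\mathbb I)\Phi'(\mathbb I)\big].$$

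By (B1), the subtracted term is at least $\kappa^{-2}\Phi(\mathcal L_1Y)\Phi'(\mathcal L_1Y')$. This completes the induction. ∎

Let $ABC$ be the whole chain, with $A$ and $C$ nonempty. Fix $m_B$ and suppress it from the notation. For both families of states we will find constants $\Gamma,w,\kappa$ with the following properties.

- **(i)** We have $p>0$, and changing one outcome changes $p$ by a factor of at most $\Gamma$.
- **(ii)** Up to positive factors depending on $m_A$ alone or on $m_C$ alone, $p(m_A,m_C)=\phi_{m_A}(\mathcal MY_{m_C})$. Here $\phi_{m_A}$ is a positive functional, $Y_{m_C}\in\mathcal C_0$, and $\mathcal M$ is as in Lemma 4 with $t=\lfloor|B|/w\rfloor$.

These properties imply mixing. First, (i) bounds every single-qubit probability below by $1/(d\Gamma)$. Next consider the cross ratio

$$\mathcal X=\frac{p(m_A,m_C')\,p(m_A',m_C)}{p(m_A,m_C)\,p(m_A',m_C')}.$$

If $|B|\ge w$, then (ii) and Lemma 4 give $-\ln\mathcal X\le\kappa^2(1-\kappa^{-2})^{\lfloor|B|/w\rfloor}$.

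If $|B|<w$, change $m_C'$ to agree with $m_C$ on the first $w$ sites of $C$, or on all of $C$ if it is shorter. By (i), this changes $\mathcal X$ by a factor of at most $\Gamma^{2w}$. The new ratio is either $1$ or is covered by the previous case with a larger $B$.

Hence $\mathcal X\ge e^{-\eta}$ in all cases, with $\eta=Ke^{-|B|/\xi}$ for suitable constants. Clear the denominator in this inequality. Summing over $(m_A',m_C')$ gives $p_{AB}p_{BC}\ge e^{-\eta}p_{ABC}p_B$. Summing instead over $(m_A',m_C)$ gives $p_{ABC}p_B\ge e^{-\eta}p_{AB}p_{BC}$. Together these are (6).

### 2. Noisy matrix product states

The noise replaces each effect by

$$\tilde\Pi_m=\nu_m\big[(1-\lambda)|m\rangle\langle m|+\lambda\mathbb I/2\big],$$

which lies between $\nu_m\lambda\mathbb I/2$ and $\nu_m\mathbb I$. This proves (i).

For (ii), insert these effects into (8) and take $w=h$. Let each $\mathcal L_j$ be the product of the maps $Y\mapsto\nu_{m_i}^{-1}\mathcal E_i(\tilde\Pi_{m_i}\otimes Y)$ over $h$ consecutive sites of $B$. Leftover sites of $B$ are absorbed into $\phi_{m_A}$.

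For $Y\ge0$ we have $(\lambda/2)^h\,\mathbb EY\le\mathcal L_jY\le\mathbb EY$. So (B1) holds with $\kappa=\kappa_0(2/\lambda)^h$, where each $\mathcal C_j$ consists of all positive semidefinite matrices.

### 3. Thermal states

Absorb $\beta$ into $H$, and let $H_L$ be the sum of the terms supported in an interval $L$. For adjacent intervals $L,L'$ put

$$E=e^{-H_{LL'}/2}\,e^{(H_L+H_{L'})/2}.$$

Let $E_s$ be the same operator for the subintervals formed by the sites of $L$ and $L'$ among the $s$ nearest to the cut.

We use Araki's estimates [21], in the form given in Ref. [22]. For interaction range $R$, there is a constant $g_0$, depending only on the range and strength of the interaction, such that

$$\|E^{\pm1}\|\le g_0,\qquad\|E-E_s\|\le\frac{g_0^{s+1}}{(\lfloor s/R\rfloor+1)!}.$$

Intervals shorter than $s$ are covered by padding with non-interacting qubits. We need only the consequence that, for some constant $g\ge1$ and all $s\ge0$,

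$$\|E^{\pm1}\|\le g,\qquad\|E_s^{\pm1}\|\le g,\qquad\|E-E_s\|\le g\,2^{-s}. \tag{B2}$$

Define $\psi_L=e^{-H_L/2}|m_L\rangle$. Then $p(m)$ is proportional to $\|\psi_{[1,n]}\|^2\prod_i\nu_{m_i}$, and $\psi_{LL'}=E(\psi_L\otimes\psi_{L'})$.

Cutting on both sides of site $i$ shows that $\|\psi_{[1,n]}\|$ is within a factor $g^2$ of $\|\psi_{[1,i-1]}\|\,\|\psi_{\{i\}}\|\,\|\psi_{[i+1,n]}\|$. The middle factor is bounded above and below by constants, which proves (i).

For (ii), let $L$ start at site 1 and put $\chi=\psi_{L'}/\|\psi_{L'}\|$. Define a positive map from operators on $LL'$ to operators on $L$ by

$$\mathcal LY=\langle\chi|E^\dagger YE|\chi\rangle.$$

It depends on the outcomes only through $m_{L'}$, and it satisfies

$$\langle\psi_{LL'}|Y|\psi_{LL'}\rangle=\|\psi_{L'}\|^2\,\langle\psi_L|\mathcal LY|\psi_L\rangle.$$

Start from $Y=\mathbb I$ and use this identity to remove $C$. Then use it to remove successive blocks of $w$ sites from the right end of $B$. This gives the form required in (ii), with $Y_{m_C}=\langle\chi|E^\dagger E|\chi\rangle$ for $L'=C$. It remains to choose the sets $\mathcal C_j$ and verify (B1).

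Put $\kappa=8g^4$ and $b=\kappa(2\kappa+1)$. On each interval starting at site 1, let $\mathcal C$ consist of the operators $Y$ for which some $y\ge0$ satisfies both of the following:

- $y\mathbb I\le Y\le\kappa y\mathbb I$;
- for every $s\ge0$, some Hermitian $Y_s$ supported on the last $s$ sites has $\|Y-Y_s\|\le b\,2^{-s}y$.

By (B2), $Y_{m_C}\in\mathcal C$ with $y=g^{-2}$. The approximants are obtained by replacing $E$ with $E_s$.

Choose $h$ with $g^2(2\kappa+b)2^{-h}\le g^{-2}/4$, and take $w=|L'|=2h$. Let $Y\in\mathcal C$ be nonzero, scaled so that $y=1$. Equation (B2) gives

$$\|E^\dagger YE-E_s^\dagger Y_{s'}E_s\|\le g^2\big(2\kappa\,2^{-s}+b\,2^{-s'}\big). \tag{B3}$$

First take $s=s'=h$, so that the error in (B3) is at most $g^{-2}/4$. The operators $E_h$ and $Y_h$ act on disjoint sites, and $Y_h\ge\mathbb I/2$. Hence $E_h^\dagger Y_hE_h$ lies between $g^{-2}Y_h$ and $g^2Y_h$.

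Since $Y_h$ acts within $L'$, the quantity $v=\langle\chi|Y_h|\chi\rangle$ is a number, and $v\ge1/2$. It follows that

$$\frac{v}{2g^2}\,\mathbb I\le\mathcal LY\le2g^2v\,\mathbb I.$$

With $y'=v/(4g^2)\ge1/(8g^2)$, this reads $2y'\mathbb I\le\mathcal LY\le\kappa y'\mathbb I$.

Next take $s'=s+2h$ in (B3). The operator $\langle\chi|E_s^\dagger Y_{s+2h}E_s|\chi\rangle$ is supported on the last $s$ sites of $L$. Its distance from $\mathcal LY$ is at most

$$g^2(2\kappa+1)\,2^{-s}\le b\,2^{-s}y'.$$

Thus $\mathcal LY-y'\mathbb I\in\mathcal C$ with parameter $y'$. This proves (B1) and completes the proof of Theorem 2. ∎

## Appendix C: Proof of Theorem 3

Let $x_i$ be the $\pm1$ result on qubit $i$ if it was measured in the $X$ basis, and $0$ otherwise. Define $z_i$ in the same way for $Z$.

**The last qubit of a group.** Let $G$ be a group with $i=\max G\in[2,n-1]$. A product of the $\Sigma_j$ anticommutes with $Z_i$ only if it contains $\Sigma_i$. Its largest index $j\ge i$ then leaves a factor $Z_{j+1}$ outside $G$, so the product vanishes under the partial trace.

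Hence $\rho_G$ commutes with $Z_i$, and an $X$ result on qubit $i$ is uniform and independent of the rest of $G$. This gives

$$p_G(m)\,x_i(m)=\mathrm{Tr}\big[\Pi_m\,(\tfrac12X_i\otimes\rho_{G\setminus i})\big].$$

Every $f$ with $T_Gf=X_i$ therefore has $\langle f,x_i\rangle_{p_G}=1$. Since $\|x_i\|_{p_G}^2=1/3$, the Cauchy–Schwarz inequality gives

$$\|f\|_{p_G}^2\ge3,\quad\text{with equality only for }f=3x_i. \tag{C1}$$

In particular, $\mathcal D_GX_i=3x_i$.

**An estimator that crosses the cut.** Define

$$e_i=3x_i-\tau(3x_i^2-1)\,z_{i-1}z_{i+1}.$$

Since $T_{\{i\}}(3x_i^2-1)=0$, we have $Te_i=X_i$. We also have

$$x_i(3x_i^2-1)=2x_i,\qquad\mathbb E[x_iz_{i-1}z_{i+1}]=\frac{\tau}{27},\qquad\mathbb E[(3x_i^2-1)^2z_{i-1}^2z_{i+1}^2]=\frac29.$$

Therefore

$$\mathbb E[e_i^2]=3-\tfrac49\tau^2+\tfrac29\tau^2=3(1-c_\tau). \tag{C2}$$

The state (9) arises from a product state by controlled-$Z$ gates between neighbors. Outcomes on sets at mutual distance at least three are therefore independent.

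For a nonempty set $I\subseteq[2,n-1]$ with spacing at least five, put $O_I=\prod_{i\in I}X_i$. Its mean is zero. The estimator $\prod_{i\in I}e_i$ shows that

$$V_{\rm opt}(O_I)\le3^{|I|}(1-c_\tau)^{|I|}\le3^{|I|}e^{-c_\tau|I|}. \tag{C3}$$

**Part (a).** At least $\mu$ group maxima lie in $[2,n-1]$. Some residue class modulo five contains a set $I$ of at least $\mu/5$ of them. By (C1) and (P3), the $k$-LO estimator of $O_I$ is $\prod_{i\in I}3x_i$. Its variance is $3^{|I|}$, and comparison with (C3) proves the claim.

**Part (b).** Put $\Sigma_1=X_1Z_2$. For $1\le j\le n-1$, conjugation by $\Sigma_j$ permutes the effects and preserves $\rho$ and every $\rho_G$. By uniqueness of minimal-norm solutions, both the optimal and the $k$-LO duals are covariant under it.

For $i<i'$, conjugation by $\Sigma_{i-1}$ reverses the sign of $X_i$ and fixes $X_{i'}$. The estimators of different terms of $M$ are thus uncorrelated, for both duals.

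Each term has a $k$-LO variance at least as large as its optimal one. By (C1) and (C2), the excess is at least $3c_\tau$ on at least $\mu$ sites. Since $V_{\rm opt}(M)\le3n$, the claim follows.

**Part (c).** Each group is within distance four of at most $8k$ other groups. Greedy selection therefore gives at least $\mu/(8k+1)$ groups at mutual distance at least five, with maxima in $[2,n-1]$. Let $I$ be the set of these maxima.

In the product estimator of $O_I$, the factors from the unselected groups form an unbiased estimator of $\mathbb I$. Their product has conditional mean one given the outcomes of the selected groups, because the conditional state is again a quantum state. By Jensen's inequality, dropping these factors cannot increase the second moment.

The remaining factors are independent, and each obeys (C1). So $V\ge3^{|I|}$, and (C3) proves the claim. ∎

## Appendix D: Proof of Proposition 2

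For a function $F:\{0,1\}^t\to\{\pm1\}$, prepare $\rho_F$ as follows. Draw $y\in\{0,1\}^t$ uniformly. Copy each of its bits into $t$ qubits in the computational basis. Put qubit $0$ in the eigenstate of $Z_0$ with eigenvalue $F(y)$.

**Upper bound.** With probability at least $1-t(2/3)^t$, every bit has a copy measured in the $Z$ basis. On this event let $\hat F$ be the value of $F$ at the decoded string, and otherwise let $\hat F=0$.

The estimator $3z_0-(3z_0^2-1)\hat F$ is unbiased for $Z_0$ on all states. On $\rho_F$ it equals $F(y)$ when decoding succeeds, and it has second moment $3$ when decoding fails. Hence $V_{\rm opt}(Z_0)\le1+2t(2/3)^t$.

**Lower bound.** Draw $F$ uniformly. Condition on the training strings, the values of $F$ on them, the training outcomes and any randomness of the procedure. This fixes the selected estimator.

A fresh string $y$ is unseen with probability at least $1-S_0 2^{-t}$, and $F(y)$ is then still uniform. Averaged over this value, qubit $0$ is maximally mixed and independent of the rest. The argument for (C1), with $z_0$ in place of $x_i$, gives a second moment of at least $3$.

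Since $\mathbb E_F\langle Z_0\rangle^2=2^{-t}$, the average variance is at least $3(1-S_02^{-t})-2^{-t}$. Some $F$ has an expected variance at least as large as this average. ∎

## References

[1] H.-Y. Huang, R. Kueng and J. Preskill, Nat. Phys. **16**, 1050 (2020).

[2] G. M. D'Ariano and P. Perinotti, Phys. Rev. Lett. **98**, 020403 (2007).

[3] H. Zhu, Phys. Rev. A **90**, 012115 (2014).

[4] L. Innocenti *et al.*, PRX Quantum **4**, 040328 (2023).

[5] J. Malmi, K. Korhonen, D. Cavalcanti and G. García-Pérez, Phys. Rev. A **109**, 062412 (2024).

[6] A. Caprotti, J. Morris and B. Dakić, Phys. Rev. Research **6**, 033301 (2024).

[7] L. E. Fischer, T. Dao, I. Tavernelli and F. Tacchino, arXiv:2401.18071.

[8] S. Mangini and D. Cavalcanti, arXiv:2407.02923.

[9] K. Korhonen, S. Mangini, J. Malmi, H. Vappula and D. Cavalcanti, *Improving shadow estimation with locally-optimal dual frames*, arXiv:2511.02555.

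[10] D. Melegari, S. Mangini, K. Korhonen, H. Vappula and D. Cavalcanti, arXiv:2608.26318.

[11] A. Caprotti, J. Morris and B. Dakić, arXiv:2601.16266.

[12] S. Chen, W. Gong and S. Zhou, arXiv:2602.04952.

[13] T. Schuster, J. Haferkamp and H.-Y. Huang, arXiv:2407.07754.

[14] F. G. S. L. Brandão and M. J. Kastoryano, Commun. Math. Phys. **365**, 1 (2019).

[15] A. Målqvist and D. Peterseim, Math. Comp. **83**, 2583 (2014).

[16] K.-O. Widman, Manuscripta Math. **5**, 299 (1971).

[17] W. De Roeck, C. Maes, K. Netočný and M. Schütz, J. Math. Phys. **56**, 023301 (2015).

[18] Y. Zhang and S. Gopalakrishnan, arXiv:2502.13210.

[19] Y. F. Zhang, S. Lee, L. Jiang and S. Gopalakrishnan, arXiv:2510.06324.

[20] T. Kuwahara, arXiv:2407.05835.

[21] H. Araki, Commun. Math. Phys. **14**, 120 (1969).

[22] A. Bluhm, Á. Capel and A. Pérez-Hernández, Quantum **6**, 650 (2022), arXiv:2104.04419.
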